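\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{framed}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
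\newcommand{\dtv}{\operatorname{d}_{\rm TV}}
\DeclareMathOperator{\cuts}{cuts}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Obs}{Obs}
\newcommand{\IUB}{\textbf{Identity-Up-To-Binning}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{An Optimal Lower Bound for Testing Data Binnings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem of testing \emph{identity up to binning}, one receives samples from a distribution $\p$ over $[n]$, and has to decide whether $[n]$ can be cut into $k$ intervals whose probabilities are those of a known distribution $\q$ over $[k]$, or whether $\p$ is $\eps$-far from having this property. Canonne and Wimmer~\cite{CW20} gave a tester with $O(k/\eps^2)$ samples, proved a lower bound of $k^{1-o(1)}/\eps$ on domains of Ramsey-type size, and conjectured that their tester is optimal.

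We prove this conjecture: $\Omega(k/\eps^2)$ samples are necessary for every $k\geq 2$ and every $\eps$ below an absolute constant. The bound holds as soon as $n\geq k^{1+o(1)}$, and for all $n\geq k$ when $\eps$ is constant. It follows that the tolerant version of the problem has the same worst-case sample complexity as the non-tolerant one.
\end{abstract}

\section{Introduction}

A basic task in distribution testing~\cite{BFRSW00} is to check samples against a model. When the model $\q$ and the sampled distribution $\p$ share a domain of size $k$, this is identity testing, and $\Theta(\sqrt{k}/\eps^2)$ samples are necessary and sufficient to tell $\p=\q$ from $\dtv(\p,\q)>\eps$~\cite{Paninski08,VV17}. This is far below the $\Theta(k/\eps^2)$ samples it takes to learn $\p$.

Data are often recorded on a finer scale than the one on which the model is stated, and the correspondence between the two scales need not be known. Following a question from~\cite{OpenProblem96}, Canonne and Wimmer~\cite{CW20} formalized this situation as follows.
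\begin{framed}
\noindent $\IUB(n,\q,k,\eps)$: The input is a distribution $\q$ over $[k]$, a parameter $\eps$, and i.i.d.\ samples from an unknown distribution $\p$ over $[n]$, where $n\geq k$. Accept if $[n]$ splits into consecutive, possibly empty, intervals $I_1,\dots,I_k$ with $\p(I_j)=\q(j)$ for all $j$. Reject if $\p$ is at total variation distance more than $\eps$ from every distribution that admits such a splitting.
\end{framed}

They solved the problem with $O(k/\eps^2)$ samples, whatever the value of $n$, by learning $\p$ well enough to evaluate all binnings at once. Their main theorem is a lower bound of $k/2^{O(\sqrt{\log k})}$ for constant $\eps$, which extends to $k/(2^{O(\sqrt{\log k})}\eps)$ for smaller $\eps$. Its proof adapts a Ramsey-theoretic reduction from~\cite{DKN15}, and so applies only to extremely large $n$. They conjectured that the right lower bound is $\Omega(k/\eps^2)$. To our knowledge, their bound has remained the best one known.

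Related problems suggest a different answer. Tolerant identity testing to constant accuracy has sample complexity $\Theta(k/\log k)$~\cite{VV11a,VV11b}, and so does testing whether all probabilities are multiples of $1/k$, on a domain of size $\Theta(k)$~\cite{CSY25}. The moment-matching method behind these lower bounds gives up a logarithmic factor in order to survive a union bound over the domain. One could thus expect that some tester beats learning by a factor $\log k$ here as well.

\subsection{Our results and techniques}

We show that no such saving exists, and that the conjecture is true.

\begin{theorem}\label{theo:main}
There are absolute constants $c,C,\eps_0>0$ such that the following holds for all $k\geq 2$, all $\eps\in(0,\eps_0]$, and all
\[
 n\geq k\cdot 2^{C(\log\min(k,1/\eps))^{4/5}}.
\]
There is a distribution $\q$ over $[k]$ for which every algorithm for $\IUB(n,\q,k,\eps)$ needs at least $ck/\eps^2$ samples.
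\end{theorem}

Together with the tester of~\cite{CW20}, this determines the worst-case sample complexity to be $\Theta(k/\eps^2)$. The condition on $n$ is met by some $n=k^{1+o(1)}$ that does not depend on $\eps$. On still smaller domains we get the next bound, which is tight for constant $\eps$.

\begin{corollary}\label{cor:alln}
For all $n\geq k\geq 2$ and $\eps\in(0,\eps_0]$, the worst case over $\q$ of $\IUB(n,\q,k,\eps)$ requires
\[
 \Omega\Bigl(\frac{k}{\eps^2}\cdot 2^{-C(\log\min(k,1/\eps))^{4/5}}\Bigr)
\]
samples. In particular, for fixed $\eps\leq\eps_0$ the sample complexity is $\Theta(k)$ for every $n\geq k$, including $n=k$.
\end{corollary}

It was also asked in~\cite{CW20} whether tolerance makes the problem harder, as it does for identity testing. In the worst case it does not.

\begin{corollary}\label{cor:tolerant}
Let $k,n$ be as in Theorem~\ref{theo:main} and $\eps\leq\eps_0/2$. In the worst case over $\q$, estimating to within $\pm\eps$ the distance from $\p$ to the set of distributions that can be binned to $\q$ has sample complexity $\Theta(k/\eps^2)$.
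\end{corollary}

\paragraph{Our techniques.}
View a distribution as a subdivision of $[0,1]$ by its partial sums. Then $\p$ can be binned to $\q$ exactly when the subdivision of $\p$ refines that of $\q$.

Suppose we have several types of pieces, such that a piece of $\q$ fits only a piece of $\p$ of the same type, while the samples tell the types apart with advantage at most $\eta$. We line the pieces up according to a periodic word, and put a heavy element at each end. Moving mass from one heavy element to the other slides the visible window along the word, and all these windows refine one fixed piece of $\q$. If the two elements are heavy enough, sampling noise hides the amount of sliding modulo the period, and the tester faces the word at a uniformly random phase. We construct many words that are far apart but have identical statistics on every pair of positions. These words are the types of the next round.

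One round roughly \emph{squares} the size of a piece, but roughly \emph{cubes} $\eta$, because the first- and second-order terms cancel. The advantage therefore falls below $1/k^2$ while the pieces are still much smaller than $k$. Moreover, the initial $\eta$ only has to be a small constant, which is why no logarithm is lost. The fractions of distance lost in the successive rounds have a small sum.

This proves the theorem for constant $\eps$. For small $\eps$ a bin receives about $1/\eps^2$ samples, and the recursion can only start from types with $\eta\leq\eps^{O(1)}$. We obtain these by running the same recursion once more, at the scale $\eps/k$ and with the roles of the two subdivisions exchanged, and then folding the result into the bins.

Several ingredients have precedents. Blocks that match in low-order statistics and stay far apart under shifts are central to~\cite{CW20}, where they are used in one round. Random shifts combined with recursive substitution are due to Andoni, Krauthgamer, and Onak~\cite{AKO10}, in the query complexity of edit distance, and nested words that resist alignment go back to Feldman~\cite{Feldman76}. A recent lower bound for trace reconstruction~\cite{OpenAI26} also hides offsets at many scales, by trading length between the two sides of a segment and using Prouhet-type cancellation. It concerns pairs of distinct strings, whereas we must keep a constant relative distance through all scales. The invariance of pair statistics under reflection is classical in crystallography~\cite{Patterson44}. Lemma~\ref{lem:hiding} combines Prouhet's argument~\cite{Prouhet51} with standard moment matching for Poisson mixtures (see, e.g.,~\cite{WY16}). None of these works is used as a black box in the lower bound.

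\subsection{Future directions}

When $n=O(k)$ and $\eps\to0$, a factor $2^{O((\log\min(k,1/\eps))^{4/5})}$ separates Corollary~\ref{cor:alln} from the upper bound. We do not know the right answer in this corner, and it may well be $o(k/\eps^2)$.

Our reference distribution is highly structured. It would be interesting to determine the sample complexity for each individual $\q$, in the spirit of~\cite{VV17}, beginning with the uniform distribution.

\section{Preliminaries}

Logarithms are in base $2$, and algorithms must succeed with probability at least $2/3$. We write $\cP_\q$ for the set of distributions over $[n]$ that can be binned to $\q$. Appending bins of probability zero to $\q$ does not change this set.

It will be convenient to work with unnormalized distributions. A \emph{layout} is a finite sequence $x=(x_1,\dots,x_r)$ of positive reals. Its \emph{length} is $|x|\eqdef\sum_j x_j$, and its set of \emph{cuts} is
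\[
 \cuts(x)\eqdef\{0,\ x_1,\ x_1+x_2,\ \dots,\ |x|\}.
\]
A layout $z$ \emph{refines} $x$ if $|z|=|x|$ and $\cuts(x)\subseteq\cuts(z)$. For a finite non-empty set $S$ of reals, let
\[
 \cost(x,S)\eqdef\min_{w_0,\dots,w_r\in S}\ \sum_{j=1}^r|w_j-w_{j-1}-x_j|.
\]
We call $(w_0,\dots,w_r)$ a \emph{walk} for $x$ in $S$, and the sum its cost. Walks need not be monotone. The quantity $\cost(x,S)$ is invariant under translating $S$, does not increase when $S$ is enlarged, and satisfies $\cost(xx',S)\geq\cost(x,S)+\cost(x',S)$, where $xx'$ denotes concatenation. The second part of the following fact restates~\cite[Fact~2.1]{CW20}.

\begin{fact}\label{fact:dist}
Let $x$ and $z$ be layouts of equal length with at most $k$ and $n$ entries respectively, where $n\geq k$. Let $\q=x/|x|$ and $\p=z/|z|$, padded with trailing zeros. If $z$ refines $x$, then $\p\in\cP_\q$. In general,
\[
 \dtv(\p,\cP_\q)\geq\frac{\cost(x,\cuts(z))}{2|x|}.
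\]
\end{fact}
\begin{proof}
The first statement is immediate. For the second, let $\p'\in\cP_\q$ have witness $I_1,\dots,I_k$. The points $w_j=|z|\cdot\p(I_1\cup\dots\cup I_j)$ form a walk for $x$ in $\cuts(z)$. Its cost is at most $|x|\sum_j|\p(I_j)-\p'(I_j)|\leq2|x|\dtv(\p,\p')$.
\end{proof}

The next definition describes types that cannot stand in for one another, however they are aligned.

\begin{definition}[Separated families]\label{def:separated}
A \emph{family of length $E$} over an alphabet $\Sigma$ consists of two sets $\cC_a,\cR_a$ of layouts of length $E$ for each $a\in\Sigma$. The \emph{blank} is the one-entry layout $(E)$. A \emph{tape over} $\Sigma_0\subseteq\Sigma$ is a non-empty finite concatenation of blanks and members of $\bigcup_{a\in\Sigma_0}\cR_a$. The family is \emph{$\Delta$-separated} if $\cost(x,\cuts(z))\geq\Delta$ for every $a\in\Sigma$, every $x\in\cC_a$, and every tape $z$ over $\Sigma\setminus\{a\}$.
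\end{definition}

For a layout $z$ and a rate $\lambda>0$, let $\Obs_\lambda(z)\eqdef\bigotimes_j\Poi(\lambda z_j)$. This is the law of the histogram of $\Poi(\lambda|z|)$ samples from $z/|z|$. For a random layout with a fixed number of entries, $\Obs_\lambda$ denotes the corresponding mixture. We use two standard facts, valid for $\nu>0$ and $\xi,\xi'\geq-\nu$:
\begin{align}
 \sum_{h\geq0}\frac{\Poi(\nu+\xi)(h)\,\Poi(\nu+\xi')(h)}{\Poi(\nu)(h)}&=e^{\xi\xi'/\nu},\label{eq:poi:inner}\\
 \dtv\bigl(\Poi(\nu+\xi),\Poi(\nu)\bigr)&\leq|\xi|/\sqrt{2\nu}.\label{eq:poi:tv}
\end{align}
The first is a direct summation. The second follows from Pinsker's inequality, since the Kullback--Leibler divergence, in nats, is at most $\xi^2/\nu$.

\section{Algorithms}

The upper bounds come from the learning argument of~\cite[Section~3]{CW20}. We record the form of it that Corollary~\ref{cor:tolerant} needs.

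\begin{proposition}\label{prop:upper}
For all $n\geq k$ and all $\q$, the distance $\dtv(\p,\cP_\q)$ can be estimated to within $\pm\eps$ from $O(k/\eps^2)$ samples.
\end{proposition}
\begin{proof}
Call a partition into consecutive intervals $I_1,\dots,I_k$ \emph{admissible} if $I_j\neq\emptyset$ whenever $\q(j)>0$. Then
\begin{equation}\label{eq:formula}
 \dtv(\p,\cP_\q)=\frac12\min_{\text{admissible}}\ \sum_{j=1}^k|\p(I_j)-\q(j)|.
\end{equation}
The inequality ``$\geq$'' holds because the witness of any member of $\cP_\q$ is admissible. For ``$\leq$'', rescale $\p$ on each $I_j$ to have mass $\q(j)$, placing this mass on any element of $I_j$ if $\p(I_j)=0$.

Let $\hat\p$ be the empirical distribution of $s$ samples. By~\eqref{eq:formula}, $|\dtv(\hat\p,\cP_\q)-\dtv(\p,\cP_\q)|$ is at most the maximum of $|\hat\p(A)-\p(A)|$ over unions $A$ of at most $k$ intervals. These sets have VC dimension at most $2k$, so the maximum has expectation $O(\sqrt{k/s})$ by the VC inequality~\cite{DL01}. Markov's inequality finishes the proof.
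\end{proof}

An estimate to within $\pm\eps$ solves the testing problem with parameter $2\eps$. Hence Corollary~\ref{cor:tolerant} follows from Proposition~\ref{prop:upper} and Theorem~\ref{theo:main}.

\section{Lower Bounds}

This section proves Theorem~\ref{theo:main} and Corollary~\ref{cor:alln}. The argument has five parts.
\begin{enumerate}[(1)]
\item We construct periodic arrays that have the same pair statistics, but whose rows have few letters in common. (Lemma~\ref{lem:design})
\item We show that two heavy elements can hide a random shift modulo the period. (Lemma~\ref{lem:hiding})
\item We iterate these two tools. This turns slightly indistinguishable types into extremely indistinguishable ones, and loses only a factor $2$ in relative distance. (Proposition~\ref{prop:nested})
\item We apply (3) at the scale $\eps/k$ and fold the result into bins, which gives types with error polynomially small in $\min(k,1/\eps)$. (Proposition~\ref{prop:fold})
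\item We apply (3) again to these types, bring the error down to $1/k^2$, and concatenate independent copies. (Section~\ref{sec:final})
\end{enumerate}

\subsection{Periodic arrays with the same pair statistics}

\begin{definition}[Designs]
An \emph{$(M,T,\gamma)$-design from $\Sigma$ to $\Sigma'$} assigns to each $b\in\Sigma'$ a sequence of \emph{rows} $X^b_u\in\Sigma^T$, indexed by $u\in\Z$ and periodic with period $M$, such that:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} For all $v,v'\in\Z$ and $t,t'\in[T]$, the law of $\bigl(X^b_{u+v}(t),X^b_{u+v'}(t')\bigr)$ for uniform $u\in\Z_M$ does not depend on $b$.
\item\label{D2} For all $b\neq b'$ and all $u,u'$, there are at most $\gamma T$ indices $t$ for which the letter $X^b_u(t)$ occurs anywhere in the row $X^{b'}_{u'}$.
\end{enumerate}
\end{definition}

The building block is a periodic binary sequence that differs noticeably from all shifts of its mirror image.

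\begin{claim}\label{claim:mirror}
Let $P\geq6$ and $d=\lfloor P/6\rfloor$, and let $f\colon\Z_P\to\{0,1\}$ be the indicator of $[0,d)\cup[2d,4d)$.
\begin{enumerate}[(a)]
\item For all $v,v'$ and uniform $u\in\Z_P$, the law of $\bigl(f(\sigma(u+v)),f(\sigma(u+v'))\bigr)$ is the same for $\sigma=1$ and $\sigma=-1$.
\item For all $u,u'$ there is $\tau\in\{0,\dots,14\}$ with $f(u+\tau d)\neq f(-(u'+\tau d))$.
\end{enumerate}
\end{claim}
\begin{proof}
The law of two bits is determined by their means and the mean of their product. The means do not depend on $\sigma$, and $\E_w[f(w)f(w+h)]=\E_w[f(w)f(w-h)]$ for every $h$. This gives (a).

For (b), note that $6d\leq P\leq12d$. Hence some $\tau_0\in\{0,\dots,11\}$ has $u+\tau_0d\in[0,d)$ modulo $P$. For $\tau=\tau_0,\dots,\tau_0+3$, the values $f(u+\tau d)$ are then $1,0,1,1$. Suppose the values $f(-(u'+\tau d))$ were the same. With $w=-(u'+(\tau_0+3)d)$, we would have
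\[
 \bigl(f(w),f(w+d),f(w+2d),f(w+3d)\bigr)=(1,1,0,1).
\]
The first two values force $w\in[2d,3d)$. But then $w+3d\in[5d,6d)$, where $f$ vanishes.
\end{proof}

\begin{lemma}\label{lem:design}
Let $Q_j\eqdef(30j^2)^{60j}$. For every sufficiently large $j$, there is an $(M,T,2^{-j})$-design from $[Q_j]$ to $[Q_{j+1}]$ with $M,T\leq2^{j^4}$.
\end{lemma}
\begin{proof}
Let $r=60j$ and $R=j^2$. Take the $rR$ smallest primes that are at least $7$, index them as $P_{g,h}$ for $(g,h)\in[r]\times[R]$, and let $M$ be their product. For large $j$ each of them is at most $j^4$, so $M\leq j^{240j^3}\leq2^{j^4}$. Let $d_{g,h}$ and $f_{g,h}$ be as in Claim~\ref{claim:mirror} for the modulus $P_{g,h}$.

By Hoeffding's inequality, a Hamming ball of radius $R/4$ contains at most an $e^{-R/8}$ fraction of $\{\pm1\}^R$. A greedy choice therefore gives at least $e^{R/8}$ vectors at pairwise distance at least $R/4$. For large $j$ we have $e^{R/8}\geq Q_{j+1}$, and we identify the elements $b\in[Q_{j+1}]$ with distinct such vectors $(b_1,\dots,b_R)$.

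Index the columns by the tuples $t=(h_g,\tau_g)_{g\in[r]}\in([R]\times\{0,\dots,14\})^r$, so that $T=(15R)^r$. Define
\[
 X^b_u(t)\eqdef\Bigl(t,\ \bigl(f_{g,h_g}\bigl(b_{h_g}\cdot(u+\tau_gd_{g,h_g})\bigr)\bigr)_{g\in[r]}\Bigr)\in[T]\times\{0,1\}^r.
\]
This alphabet has size $T2^r=Q_j$, and $T\leq Q_j\leq2^{j^4}$ for large $j$.

To check~\ref{D1}, note that the residues of a uniform $u\in\Z_M$ modulo the different primes are independent and uniform. A letter contains at most one bit for each prime. So, for each prime, a pair of letters contains at most two values of the form $f_{g,h}(b_h(u+v))$, with offsets $v$ that do not depend on $b$. By Claim~\ref{claim:mirror}(a), their joint law does not depend on $b_h$.

To check~\ref{D2}, note that a letter records its column. Thus $X^b_u(t)$ occurs in $X^{b'}_{u'}$ only if it equals $X^{b'}_{u'}(t)$. Choose $t$ uniformly at random. Independently for each $g$, we have $b_{h_g}\neq b'_{h_g}$ with probability at least $1/4$. Given this, the $g$-th bits of the two letters differ with probability at least $1/15$, by Claim~\ref{claim:mirror}(b). The letters are therefore equal with probability at most $(1-1/60)^{60j}\leq2^{-j}$.
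\end{proof}

\subsection{Hiding a shift}

\begin{lemma}\label{lem:hiding}
Let $M,m\geq1$ be integers and $D=mM$. Let $U=U_1+\dots+U_m$, where the $U_h$ are independent and uniform on $\{0,\dots,M-1\}$. Let $\nu>0$ and $\beta$ be reals with $|\beta|D\leq\nu$ and $16\beta^2D^2\leq\nu$. Define
\[
 \Gamma_u\eqdef\Poi(\nu+\beta u)\otimes\Poi(\nu-\beta u),\qquad
 \bar\Gamma_\rho\eqdef\E[\,\Gamma_U\mid U\equiv\rho\bmod M\,].
\]
Then $U\bmod M$ is uniform, and $\dtv(\bar\Gamma_\rho,\bar\Gamma_{\rho'})\leq2^{-m}$ for all residues $\rho,\rho'$.
\end{lemma}
\begin{proof}
Given any $m-1$ of the summands, $U\bmod M$ is uniform. Hence any $m-1$ of the summands are jointly independent of $U\bmod M$. For $h<m$, each monomial in the expansion of $U^h$ involves at most $m-1$ summands, so $\E[U^h\mid U\equiv\rho]$ does not depend on $\rho$.

Let $\omega$ be the difference of the conditional laws of $U$ given $U\equiv\rho$ and given $U\equiv\rho'$. It is supported on $[0,D]$, has $\|\omega\|_1\leq2$, and its moments of orders $0,\dots,m-1$ vanish. By the Cauchy--Schwarz inequality with respect to $\Gamma_0$, and by~\eqref{eq:poi:inner},
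\begin{align*}
 \Bigl\|\sum_u\omega(u)\Gamma_u\Bigr\|_1^2
 &\leq\sum_{u,u'}\omega(u)\omega(u')e^{2\beta^2uu'/\nu}
 =\sum_{h\geq m}\frac{(2\beta^2/\nu)^h}{h!}\Bigl(\sum_u\omega(u)u^h\Bigr)^2\\
 &\leq4\sum_{h\geq m}8^{-h}\leq8\cdot8^{-m}.
\end{align*}
The total variation distance is thus at most $\sqrt2\cdot8^{-m/2}\leq2^{-m}$.
\end{proof}

\subsection{Nested patterns}

Since the recursion will be used twice, we state it abstractly. Fix a constant $j_0\geq4$ such that Lemma~\ref{lem:design} holds for all $j\geq j_0$, and let $Q\eqdef Q_{j_0}$.

\begin{definition}[Patterns]
A \emph{pattern} is a finite string of symbols. Each symbol is either a \emph{letter} $a\in[Q]$, of width $1$, or a \emph{gap} $\langle g\rangle$, of integer width $g\geq1$. We place the symbols side by side, starting at $0$. A pattern $\sB$ \emph{extends} $\sA$ if the two have the same total width, every boundary between symbols of $\sA$ is a boundary in $\sB$, and every letter of $\sA$ appears in $\sB$ at the same position.

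Given a family $(\cC_a,\cR_a)_{a\in[Q]}$ of length $E$, a \emph{$\cC$-realization} of a pattern is a layout obtained by replacing each occurrence of a letter $a$ by some member of $\cC_a$, and each gap $\langle g\rangle$ by the single entry $gE$. We define \emph{$\cR$-realizations} in the same way.
\end{definition}

If every member of $\cR_a$ refines every member of $\cC_a$ for all $a$, and $\sB$ extends $\sA$, then every $\cR$-realization of $\sB$ refines every $\cC$-realization of $\sA$.

\begin{definition}[Shapes and channels]
A \emph{shape} of width $\ell$ is a sequence of letter slots and gap slots, with positive integer \emph{nominal widths} that sum to $\ell$. Letter slots have nominal width $1$. A pattern of width $\ell$ \emph{has this shape} if its symbols fill the slots in order, and each gap in a slot of nominal width $\bar g$ has width at most $2\bar g$.

A \emph{$Z$-channel} consists of distributions $(\mu_a)_{a\in[Q]}$ on a common countable set, a real $\beta$, and a positive function $\nu$ on the positive integers, such that
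\[
 \dtv(\mu_a,\mu_{a'})\leq Z^{-20}\quad\text{for all }a,a',
 \qquad
 \nu(\bar g)\geq\bar g\cdot\max(|\beta|,\beta^2/Z)\quad\text{for all }\bar g.
\]
On a pattern of a given shape, the channel produces one independent output per slot. A letter $a$ yields a draw from $\mu_a$. A gap $\langle g\rangle$ in a slot of nominal width $\bar g$ yields a draw from $\Poi(\nu(\bar g)+\beta(g-\bar g))$.
\end{definition}

\begin{proposition}\label{prop:nested}
There is an absolute integer constant $Z_*\geq256$ such that, for all integers $Z\geq Z_*$ and $i\geq0$, there exist an integer $\ell_i$ with $1\leq\ell_i\leq Z^{(9/4)^i}$ and a shape of width $\ell_i$ with the following property. For each $a\in[Q]$ there are two patterns $\sA^-_a,\sA^+_a$ of width $\ell_i$, and a random pattern $\sA_a$ of this shape, such that:
\begin{enumerate}[(i)]
\item\label{N1} Every outcome of $\sA_a$ extends $\sA_a^-$ and is extended by $\sA_a^+$.
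\item\label{N2} Say that $\sA_a^-$, $\sA_a^+$, and the outcomes of $\sA_a$ have \emph{type} $a$. Let $(\cC_a,\cR_a)_{a\in[Q]}$ be a $\Delta$-separated family of length $E\geq\Delta$. Then the $\cC$-realizations and $\cR$-realizations of the patterns of each type form an $(\ell_i\Delta/2)$-separated family of length $\ell_iE$.
\item\label{N3} For every $Z$-channel and all $a,a'$, the laws of the outputs on $\sA_a$ and $\sA_{a'}$ are at total variation distance at most $\eta_i\eqdef Z^{-20(14/5)^i}$.
\end{enumerate}
For $i=0$, all three patterns of type $a$ consist of the single letter $a$.
\end{proposition}

\begin{proof}
We construct the level-$i$ patterns for all types in the larger set $\Sigma_i\eqdef[Q_{j_0+i}]\supseteq[Q]$, by induction on $i$. Level $0$ is given in the statement, with $\ell_0=1$. Write $Z_i\eqdef Z^{(9/4)^i}$. We maintain the invariant $Z\ell_i\leq Z_i$.

\myparagraph{The construction.}
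Given level $i$, let $j=j_0+i$ and $\gamma=2^{-j}$. Take the $(M,T,\gamma)$-design from $\Sigma_i$ to $\Sigma_{i+1}$ of Lemma~\ref{lem:design}, and set
\[
 m=\lceil\log(4/\eta_{i+1})\rceil,\quad D=mM,\quad G=16D^2TZ\ell_i,\quad H=2^{j+2}G,\quad\ell_{i+1}=(H+2G)T\ell_i.
\]
Note that $D<G<H$. For $b\in\Sigma_{i+1}$ and integers $0\leq v_1<v_2\leq H+D$, consider the string
\[
 \Phi_b(v_1,v_2)\eqdef\bigl\langle(G+v_1)T\ell_i\bigr\rangle\ X^b_{v_1+1}\,X^b_{v_1+2}\cdots X^b_{v_2}\ \bigl\langle(G+H-v_2)T\ell_i\bigr\rangle.
\]
Replacing each entry $a\in\Sigma_i$ of each row by a level-$i$ pattern gives a pattern of width $\ell_{i+1}$. In it, the row $X^b_v$ occupies the interval $[(G+v-1)T\ell_i,(G+v)T\ell_i]$, whatever $v_1$ and $v_2$ are. The level-$(i+1)$ patterns of type $b$ are defined as follows.
\begin{itemize}
\item $\sA_b^-$ is $\Phi_b(D,H)$, with each $a$ replaced by the level-$i$ pattern $\sA_a^-$.
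\item $\sA_b^+$ is $\Phi_b(0,H+D)$, with each $a$ replaced by the level-$i$ pattern $\sA_a^+$.
\item $\sA_b$ is $\Phi_b(U,U+H)$, where $U$ is drawn as in Lemma~\ref{lem:hiding}, and then each occurrence of each $a$ is replaced by an independent copy of the level-$i$ pattern $\sA_a$.
\end{itemize}
The new shape consists of a gap slot of nominal width $GT\ell_i$, then $L\eqdef HT$ copies of the level-$i$ shape, then another gap slot of nominal width $GT\ell_i$. The two outer gaps of $\sA_b$ have widths $(G\pm U)T\ell_i$, so $\sA_b$ has this shape.

Since $0\leq U\leq D$, we have $[D,H]\subseteq[U,U+H]\subseteq[0,H+D]$. Rows common to two of the patterns sit at the same position, so~\ref{N1} follows by induction.

\myparagraph{The size.}
We have $\ell_{i+1}=\Xi\cdot Z\ell_i^2$, where $\Xi\eqdef16(2^{j+2}+2)m^2M^2T^2$. Since $M,T\leq2^{j^4}$ and $m\leq3+56(14/5)^i\log Z$,
\[
 \log\Xi=O\bigl((j_0+i)^4+\log\log Z\bigr).
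\]
If $Z_*$ is a large enough constant, this is at most $\frac14(9/4)^i\log Z$ for all $i\geq0$ and $Z\geq Z_*$. In other words, $\Xi\leq Z_i^{1/4}$. Therefore
\begin{equation}\label{eq:size}
 Z\ell_{i+1}=\Xi(Z\ell_i)^2\leq Z_i^{9/4}=Z_{i+1},
 \qquad
 L\leq\ell_{i+1}/\ell_i\leq Z_i^{5/4}.
\end{equation}

\myparagraph{Separation.}
We show that the realizations at level $i$ form a $\Delta_i$-separated family over $\Sigma_i$, where
\[
 \Delta_i\eqdef\ell_i\Delta\prod_{h=j_0}^{j_0+i-1}(1-4\cdot2^{-h}).
\]
This gives~\ref{N2}, because the product is at least $1-8\cdot2^{-j_0}\geq1/2$. The case $i=0$ is the hypothesis.

For the inductive step, let $x$ be a $\cC$-realization of a level-$(i+1)$ pattern of type $b$, and let $z$ be a level-$(i+1)$ tape over $\Sigma_{i+1}\setminus\{b\}$. Split the blanks of $z$, and the two outer gaps of each of its patterns, into level-$i$ blanks. This only adds cuts, so it cannot increase the cost. Now $z$ is a concatenation of \emph{segments} of length $\Theta\eqdef T\ell_iE$. Each segment consists either of $T$ level-$i$ blanks, or of $\cR$-realizations of level-$i$ patterns whose types are listed in some row $X^{b'}_{u'}$ with $b'\neq b$.

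Let $x'$ be the part of $x$ that comes from one row $X^b_u$, so that $|x'|=\Theta$. We claim that
\begin{equation}\label{eq:row}
 \cost(x',\cuts(z))\geq(1-3\gamma)T\Delta_i.
\end{equation}
Consider a walk for $x'$. Since $T\Delta_i\leq\Theta$, we may assume that its cost is less than $\Theta$. Any two of its points are then less than $2\Theta$ apart, so the walk stays within at most three consecutive segments. These segments form a level-$i$ tape $z'$. By~\ref{D2}, for at least $(1-3\gamma)T$ columns $t$, the tape $z'$ is a tape over $\Sigma_i\setminus\{X^b_u(t)\}$. By induction, the part of the walk corresponding to each such column costs at least $\Delta_i$. This proves~\eqref{eq:row}.

The number of rows in $x$ is at least $H-D\geq H-G\geq(1-\gamma)(H+2G)$. Summing~\eqref{eq:row} over them gives
\[
 \cost(x,\cuts(z))\geq(1-\gamma)(1-3\gamma)(H+2G)T\Delta_i\geq(1-4\gamma)\frac{\ell_{i+1}}{\ell_i}\Delta_i=\Delta_{i+1}.
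\]

\myparagraph{Indistinguishability.}
Fix a $Z$-channel, and let $\mu_a^{(i)}$ be the law of its output on the level-$i$ pattern $\sA_a$. Property~\ref{N3} holds for $i=0$ by the definition of a channel. Assume it holds at level $i$, for all types in $\Sigma_i$.

Given $U=u$, the two outer gaps of $\sA_b$ produce the law $\Gamma_u$ of Lemma~\ref{lem:hiding}, with parameters $\nu'=\nu(GT\ell_i)$ and $\beta'=\beta T\ell_i$. The hypotheses of that lemma hold, since
\[
 \nu'\geq|\beta|GT\ell_i\geq|\beta'|D
 \qquad\text{and}\qquad
 \nu'\geq\beta^2GT\ell_i/Z=16\beta'^2D^2.
\]
Independently of the outer gaps, the remaining slots produce the law
\[
 \Pi^b_u\eqdef\bigotimes_{(v,t)\in[H]\times[T]}\mu^{(i)}_{X^b_{u+v}(t)},
\]
which depends on $u$ only modulo $M$. Up to a fixed reordering of coordinates, then,
\[
 \mu^{(i+1)}_b=\frac1M\sum_{\rho\in\Z_M}\bar\Gamma_\rho\otimes\Pi^b_\rho.
\]
By Lemma~\ref{lem:hiding}, this is within total variation distance $2^{-m}$ of $\bar\Gamma_0\otimes\bar\Pi^b$, where $\bar\Pi^b\eqdef\frac1M\sum_\rho\Pi^b_\rho$.

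It remains to compare $\bar\Pi^b$ with $\bar\Pi^{b'}$. Write $\mu^{(i)}_a=\mu^{(i)}_1+\zeta_a$, where $\|\zeta_a\|_1\leq2\eta_i$, and expand the tensor product. This expresses $\bar\Pi^b$ as a sum of terms indexed by the sets $J\subseteq[H]\times[T]$ of positions at which the factor $\zeta$ is chosen. The term indexed by $J$ has $\ell_1$ norm at most $(2\eta_i)^{|J|}$. It depends on $b$ only through the joint law of $(X^b_{\rho+v}(t))_{(v,t)\in J}$ for uniform $\rho$. By~\ref{D1}, the terms with $|J|\leq2$ are thus the same for all $b$.

By~\eqref{eq:size}, $L\eta_i\leq Z^{-(75/4)(14/5)^i}\leq1/2$. The terms with $|J|\geq3$ therefore have total norm at most
\[
 \sum_{h\geq3}\frac{(2L\eta_i)^h}{h!}\leq\frac{(2L\eta_i)^3}{4}=2(L\eta_i)^3,
\]
and so $\dtv(\bar\Pi^b,\bar\Pi^{b'})\leq2(L\eta_i)^3$. Finally, $\eta_{i+1}=Z^{-56(14/5)^i}$ and $Z\geq256$, so
\[
 (L\eta_i)^3\leq Z^{-(225/4)(14/5)^i}\leq Z^{-1/4}\eta_{i+1}\leq\eta_{i+1}/4.
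\]
We conclude that $\dtv(\mu_b^{(i+1)},\mu_{b'}^{(i+1)})\leq2\cdot2^{-m}+2(L\eta_i)^3\leq\eta_{i+1}$.
\end{proof}

\subsection{Folding patterns into bins}

We now build the types from which the final recursion will start. In the units used below, a typical bin has mass of order $K\approx1/\eps$ and receives about $\delta K^2$ samples. Its mass is thus measured with an error of about $1/\sqrt\delta$ units, while a piece of the wrong type costs a constant number of units per bin.

\begin{proposition}\label{prop:fold}
There are absolute constants $\delta\in(0,1/3]$ and $\kappa_0$ such that, for all integers $K\geq\kappa\geq\kappa_0$, there exist a positive integer $\ell\leq\min\bigl(\sqrt\kappa,\,2^{O((\log\kappa)^{4/5})}\bigr)$ and a number $E\in[K\ell,3K\ell]$ with the following property. For each $a\in[Q]$ there are a layout $x_a$ and a random layout $F_a$, both of length $E$, such that:
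\begin{enumerate}[(i)]
\item\label{F1} $x_a$ has at most $4\ell$ entries. All outcomes of all the $F_a$ have the same number of entries, which is at most $19Q^2\ell^2$.
\item\label{F2} Every outcome of $F_a$ refines $x_a$.
\item\label{F3} The family in which $\cC_a=\{x_a\}$ and $\cR_a$ is the set of outcomes of $F_a$ is $(\ell/2)$-separated.
\item\label{F4} For $\lambda=\delta K$ and all $a,a'$, we have $\dtv(\Obs_\lambda(F_a),\Obs_\lambda(F_{a'}))\leq\kappa^{-60}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:nested} with $Z=Z_*$ and the least $i$ such that $\eta_i\leq\kappa^{-60}$, and let $\ell=\ell_i$. If $i=0$ then $\ell=1$. Otherwise, minimality gives $(14/5)^{i-1}<3\log\kappa/\log Z_*$. Since $9/4<(14/5)^{4/5}$, we obtain
\[
 \log\ell\leq(9/4)^i\log Z_*=O\bigl((\log\kappa)^{4/5}\bigr).
\]
In particular $\ell\leq\sqrt\kappa$ when $\kappa_0$ is large enough.

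\myparagraph{The inner layouts.}
Consider the family of length $3Q$ in which both sets for the letter $a\in[Q]$ consist of the single layout $(a,3Q-a)$. It is $1$-separated. Indeed, the cuts of a tape over $[Q]\setminus\{a\}$ are integers, and two distinct cuts differ either by an element of $[Q]\setminus\{a\}$ or by at least $2Q$. The first step of any walk for $(a,3Q-a)$ therefore costs at least $1$.

Over this family each pattern has a unique realization, an integer layout of length $\Lambda\eqdef3Q\ell$. Let $S_a\subseteq\{0,\dots,\Lambda\}$ be the set of cuts of the realization of $\sA_a^+$. It contains $0$ and $\Lambda$. Call the realization $y=(y_1,\dots,y_N)$ of an outcome of $\sA_a$ an \emph{inner layout of type $a$}, and write $Y_j=y_1+\dots+y_j$, with $Y_0=0$. The number $N\leq2\ell$ is determined by the shape. By parts~\ref{N1} and~\ref{N2} of Proposition~\ref{prop:nested},
\begin{equation}\label{eq:inner}
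 \cuts(y)\subseteq S_a\ \text{ if $y$ has type $a$},
 \qquad
 \cost(y,S_a)\geq\ell/2\ \text{ if $y$ has type $a'\neq a$}.
\end{equation}
Let $e_j$ be the nominal width of the slot from which $y_j$ comes. A letter slot gives two entries and a gap slot gives one, so $\ell\leq\sum_je_j\leq2\ell$.

\myparagraph{The folding.}
Place the sets $S_a$ side by side:
\[
 o_a\eqdef2\Lambda(a-1),\qquad S\eqdef\bigcup_{a\in[Q]}(o_a+S_a),\qquad W\eqdef\max S=(2Q-1)\Lambda.
\]
Then $\min S=0$ and $|S|\leq W+1\leq6Q^2\ell$. Since $\ell\leq\sqrt K$, for large $\kappa_0$ we have
\begin{equation}\label{eq:small}
 \max(\ell,3Q)\leq\Lambda\leq W\leq K/100.
\end{equation}
Define \emph{anchors} $\alpha_j\eqdef K(\frac12+e_1+\dots+e_j)$ for $0\leq j\leq N$, and let $E\eqdef\alpha_N+K/2$. Then $E$ is a multiple of $K$, and $K\ell\leq E\leq3K\ell$. Define the layout $x_a$, and a layout $F(y)$ for each inner layout $y$, by their cuts:
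\[
 \cuts(x_a)=\{0,E\}\cup\{\alpha_j+o_a:0\leq j\leq N\},
 \qquad
 \cuts(F(y))=\{0,E\}\cup\bigcup_{j=0}^N(\alpha_j-Y_j+S).
\]
We call $\alpha_j-Y_j+S$ the \emph{$j$-th cluster}. It lies within distance $W$ of $\alpha_j$, so by~\eqref{eq:small} the clusters are disjoint, lie in $(0,E)$, and appear in order. Let $F_a\eqdef F(y)$, where $y$ is the realization of the random pattern $\sA_a$.

The layout $x_a$ has $N+2\leq4\ell$ entries, and $F(y)$ has $(N+1)|S|+1\leq19Q^2\ell^2$ entries. This is~\ref{F1}. If $y$ has type $a$, then $o_a+Y_j\in S$ by~\eqref{eq:inner}, so $\alpha_j+o_a$ belongs to the $j$-th cluster. This is~\ref{F2}.

\myparagraph{Separation.}
Let $z$ be a tape over $[Q]\setminus\{a\}$. Each cut of $z$ is either \emph{outer}, meaning a multiple of $E$ and hence of $K$, or \emph{inner}, meaning within $W$ of $K/2+K\Z$. Suppose that $w_{-1},w_0,\dots,w_{N+1}$ is a walk for $x_a$ in $\cuts(z)$ of cost less than $\ell/2$. Then
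\begin{equation}\label{eq:rigid}
 |w_j-w_{-1}-\alpha_j-o_a|<\ell/2\qquad(0\leq j\leq N).
\end{equation}

Suppose first that $w_{-1}$ is inner. By~\eqref{eq:rigid}, both $w_0$ and $w_1$ are within $2W+\ell/2$ of $K\Z$, so by~\eqref{eq:small} both are outer. But $w_1-w_0$ is within $\ell/2$ of $Ke_1\in[K,E-K]$, so it is not a multiple of $E$. This is a contradiction.

Hence $w_{-1}$ is outer, and after a translation we may assume $w_{-1}=0$. By~\eqref{eq:rigid}, each $w_j$ with $0\leq j\leq N$ is within $W+\ell/2$ of $\alpha_j$. So the piece of $z$ on $[0,E]$ is not a blank. It equals $F(y)$ for some $y$ of type $a'\neq a$, and $w_j$ lies in its $j$-th cluster. Write $w_j=\alpha_j-Y_j+o_a+\sigma_j$, with $o_a+\sigma_j\in S$. By~\eqref{eq:rigid}, $|\sigma_j-Y_j|<\ell/2$, so $-\Lambda<\sigma_j<2\Lambda$. The only points of $S-o_a$ in this range are those of $S_a$. Thus $\sigma_j\in S_a$, and the cost of the walk is at least
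\[
 \sum_{j=1}^N|w_j-w_{j-1}-Ke_j|=\sum_{j=1}^N|\sigma_j-\sigma_{j-1}-y_j|\geq\cost(y,S_a)\geq\ell/2,
\]
by~\eqref{eq:inner}. This contradiction proves~\ref{F3}.

\myparagraph{Indistinguishability.}
The first entry of $F(y)$ is $K/2$, its last entry is $K/2+\Lambda-W$, and the entries inside each cluster are the successive differences of $S$. None of these depends on $y$. The remaining entries lie between consecutive clusters, at fixed indices, and are equal to
\[
 Ke_j-y_j-W\qquad(1\leq j\leq N).
\]
Their Poisson counts are exactly the output on $\sA_a$ of the channel given by
\begin{gather*}
 \mu_a=\Poi\bigl(\lambda(K-a-W)\bigr)\otimes\Poi\bigl(\lambda(K-3Q+a-W)\bigr),\\
 \beta=-3Q\lambda,\qquad\nu(\bar g)=\lambda\bigl((K-3Q)\bar g-W\bigr).
\end{gather*}
Take $\delta\eqdef Z_*^{-40}/(4Q^2)$. By~\eqref{eq:small}, the means in $\mu_a$ are at least $\lambda K/2$, and each changes by at most $\lambda Q$ as $a$ varies. Hence~\eqref{eq:poi:tv} gives
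\[
 \dtv(\mu_a,\mu_{a'})\leq2Q\sqrt{\lambda/K}=2Q\sqrt\delta=Z_*^{-20}.
\]
Moreover $\nu(\bar g)\geq\bar g\lambda K/2$, while $|\beta|\leq\lambda K/2$ and $\beta^2=9Q^2\delta\cdot\lambda K\leq\lambda K/2$. So this is a $Z_*$-channel, and~\ref{F4} follows from Proposition~\ref{prop:nested}\ref{N3}.
\end{proof}

\subsection{The hard instances}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Enlarge $\kappa_0$, if necessary, to an integer with $\kappa_0\geq Z_*$ and $\delta\kappa_0^3\geq3200$. Let $\eps_0\eqdef1/(25\kappa_0)$.

We begin with a bound valid for all $n\geq k\geq2$. Take $\q=(\frac12,\frac12,0,\dots,0)$. The distribution $(\frac12,\frac12,0,\dots,0)$ over $[n]$ lies in $\cP_\q$. The distribution $(\frac12+2\eps,\frac12-2\eps,0,\dots,0)$ is at distance at least $2\eps$ from $\cP_\q$, because none of its prefixes has mass closer than $2\eps$ to $\frac12$. Distinguishing these two coins takes $\Omega(1/\eps^2)$ samples. This proves the theorem for $k<\kappa_0$.

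From now on assume $k\geq\kappa_0$, and set
\[
 K\eqdef\lfloor1/(25\eps)\rfloor\geq\kappa_0,\qquad\kappa\eqdef\min(k,K),\qquad\lambda\eqdef\delta K.
\]
Let $\ell,E,x_a,F_a$ be given by Proposition~\ref{prop:fold}, and let $(\cC_a,\cR_a)$ be the family in its part~\ref{F3}.

\myparagraph{The second recursion.}
We apply Proposition~\ref{prop:nested} with $Z=K^3$. If $k\leq K$, take $i=0$. Otherwise take the least $i$ with $\eta_i\leq k^{-2}$. Let $\ell'=\ell_i$. If $i=0$ then $\ell'=1$. If $i\geq1$, minimality gives $20(14/5)^{i-1}\log Z<2\log k$, and so
\[
 \log\ell'\leq(9/4)^i\log Z\leq\tfrac9{40}\log k.
\]
In all cases $\ell'\leq k^{1/4}$. As $\ell\leq\sqrt k$ and $k\geq256$, we get $4\ell\ell'\leq k$.

Let $x$ be the $\cC$-realization of $\sA^-_1$. For $b\in\{1,2\}$, let $z_b$ be the random $\cR$-realization of $\sA_b$ in which each occurrence of a letter $a$ is replaced by an independent copy of $F_a$. These layouts have length $E\ell'$. The layout $x$ has at most $4\ell\ell'$ entries. All outcomes of $z_1$ and $z_2$ have the same number of entries, at most $19Q^2\ell^2\ell'$, and the shape determines which entries come from which slot. We claim that
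\begin{equation}\label{eq:block}
 \dtv\bigl(\Obs_\lambda(z_1),\Obs_\lambda(z_2)\bigr)\leq k^{-2}.
\end{equation}
If $k\leq K$, then $z_b=F_b$ and $\kappa=k$, so this follows from Proposition~\ref{prop:fold}\ref{F4}. If $k>K$, then $\Obs_\lambda(z_b)$ is the law of the output on $\sA_b$ of the channel
\[
 \mu_a=\Obs_\lambda(F_a),\qquad\beta=\lambda E,\qquad\nu(\bar g)=\lambda E\bar g.
\]
This is a $Z$-channel, since $\kappa^{-60}=Z^{-20}$ and $\lambda E\leq3\delta K^2\ell\leq Z$. Hence~\eqref{eq:block} follows from Proposition~\ref{prop:nested}\ref{N3}.

\myparagraph{The instances.}
Let $t\eqdef\lfloor k/(4\ell\ell')\rfloor\geq k/(8\ell\ell')$, and let $B\eqdef tE\ell'\geq Kk/8$. Let $\q$ be the concatenation of $t$ copies of $x$, divided by $B$ and padded with zeros to $k$ entries. For $b\in\{1,2\}$, let $\p_b$ be the concatenation of $t$ independent copies of $z_b$, divided by $B$ and padded with zeros to $n$ entries. This is possible when the constant $C$ is large enough, because the number of entries before padding is at most
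\[
 19Q^2\ell^2\ell't\leq5Q^2\ell k\leq k\cdot2^{C(\log\min(k,1/\eps))^{4/5}}\leq n.
\]

By Propositions~\ref{prop:nested}\ref{N1} and~\ref{prop:fold}\ref{F2}, every outcome of $z_1$ refines $x$. So $\p_1\in\cP_\q$ always, by Fact~\ref{fact:dist}.

Any concatenation of outcomes of $z_2$ is a level-$i$ tape that avoids type $1$. By Propositions~\ref{prop:nested}\ref{N2} and~\ref{prop:fold}\ref{F3}, each of the $t$ copies of $x$ has cost at least $\ell\ell'/4$ on it. By Fact~\ref{fact:dist}, we therefore always have
\[
 \dtv(\p_2,\cP_\q)\geq\frac{t\ell\ell'/4}{2B}=\frac{\ell}{8E}\geq\frac1{24K}>\eps.
\]

\myparagraph{The sample complexity.}
The histogram of $\Poi(\lambda B)$ samples from $\p_b$, averaged over the choice of $\p_b$, has law $\Obs_\lambda(z_b)^{\otimes t}$, up to trailing zeros. By~\eqref{eq:block}, these two laws are at total variation distance at most $tk^{-2}\leq1/k$.

Suppose that a tester uses $s\leq\lambda B/2$ samples. Given a histogram, list its samples in uniformly random order and run the tester on the first $s$ of them, rejecting if there are fewer than $s$. We have $\lambda B\geq\delta K^2k/8\geq400$. By Chebyshev's inequality, there are fewer than $s$ samples with probability at most $4/(\lambda B)\leq1/100$. The acceptance probabilities for $b=1$ and $b=2$ thus differ by at least $1/3-1/100>1/k$, a contradiction. Since $K\geq1/(50\eps)$, we conclude that
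\[
 s>\frac{\lambda B}2\geq\frac{\delta K^2k}{16}\geq\frac{\delta}{40000}\cdot\frac{k}{\eps^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alln}]
Let $\theta=2^{C(\log\min(k,1/\eps))^{4/5}}$ and $k'=\lfloor k/\theta\rfloor$. If $k'\geq2$, then $n\geq k'\theta$, so Theorem~\ref{theo:main} applies with $k'$ bins. Padding its reference distribution with zeros gives a lower bound of $\Omega(k'/\eps^2)=\Omega(k/(\theta\eps^2))$. If $k'<2$, the $\Omega(1/\eps^2)$ bound at the start of the previous proof suffices. For fixed $\eps$ the factor $\theta$ is bounded, and Proposition~\ref{prop:upper} gives the matching upper bound.
\end{proof}

\end{document}
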